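\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{rem}{Remark}

\renewcommand{\Im}{\mathrm{Im}\,}
\renewcommand{\Re}{\mathrm{Re}\,}
\def\calL{\mathcal{L}}
\def\calF{\mathcal{F}}
\def\tcalF{\widetilde{\mathcal{F}}}
\def\R{\mathbb{R}}
\def\les{\lesssim}
\def\p{\partial}
\def\eps{\varepsilon}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\jap}[1]{\langle #1 \rangle}
\numberwithin{equation}{section}

\title{An elementary proof of modified scattering for the cubic NLS\\ with an inverse square potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Krieger, Schlag and Widmayer on modified scattering for the one-dimensional cubic NLS with the potential $2/(1+x^2)$. It consists of one differential inequality, for a pseudoconformal energy with a bounded shift in its weight, and one interpolation between $H^1$ and $H^{-1}$.
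\end{abstract}

\tableofcontents

\section{Introduction}

We consider small, localized solutions of
\begin{equation}\label{eq:NLS}
 i\p_t u+\calL u=\mu|u|^2u,\qquad \calL=-\p_x^2+V,\quad V(x)=\frac{2}{1+x^2},\quad \mu=\pm1,
\end{equation}
on the real line. Let $\Sigma$ be the space with norm $\norm{f}_\Sigma=\norm{\jap{x}f}_{L^2}+\norm{f}_{H^1}$, where $\jap{x}=(1+x^2)^{\frac12}$. It contains $\jap{x}^{-1}H^1(\R)$. Our aim is a simple proof of the following result of Krieger, Schlag and Widmayer~\cite{KSW}.

\begin{thm}\label{thm:main}
For small data in $\Sigma$, equation \eqref{eq:NLS} has a unique global solution, and $\norm{u(t)}_{L^\infty}\les \jap{t}^{-\frac12}$. There is a unique $u_\infty\in L^2(\R)\cap L^\infty(\R)$ such that
\begin{equation}\label{eq:modscat}
 u(x,t)=t^{-\frac12}\exp\Big(-i\frac{x^2}{4t}-i\mu\Big|u_\infty\Big(\frac xt\Big)\Big|^2\log t\Big)\,u_\infty\Big(\frac xt\Big)+R[u](x,t),
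\end{equation}
where $\norm{R[u](t)}_{L^\infty}=o(t^{-\frac35})$ and $\norm{R[u](t)}_{L^2}=o(t^{-\frac15})$ as $t\to\infty$.
\end{thm}

The quantitative version is Theorem~\ref{thm:main2}. It contains every estimate of the detailed statement \cite[Theorem~6.1]{KSW}, with slightly better rates for the remainder. The formula in \cite{KSW} carries a further factor $e^{-i\mu\Phi_\infty(x/t)}$, with $\Phi_\infty$ real and bounded. The asymptotics determine only the product $e^{-i\mu\Phi_\infty}u_\infty$, and we normalize $\Phi_\infty=0$.

For $V=0$, modified scattering goes back to Ozawa~\cite{Oz} and Hayashi-Naumkin~\cite{HN}, with later proofs by Lindblad-Soffer~\cite{LS}, Kato-Pusateri~\cite{KP} and Ifrim-Tataru~\cite{IT}. Potentials with $\jap{x}V\in L^1$, or with faster decay, are treated by Naumkin~\cite{Na}, Germain-Pusateri-Rousset~\cite{GPR}, Chen-Pusateri~\cite{CP1,CP2} and Stewart~\cite{St}. See also Polneau~\cite{Po} for almost global bounds in the non-generic case, and Kawamoto-Mizutani~\cite{KM} for the final state problem with long-range potentials.

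\smallskip

The potential in \eqref{eq:NLS} just misses the condition $\jap{x}V\in L^1$, and the only earlier proof of Theorem~\ref{thm:main} that we know of is the one in \cite{KSW}. Following \cite{St}, it plays off two Galilei fields against each other. The free field $J_0(t)=x-2it\p_x$ obeys a product rule on the cubic term, while its distorted counterpart $J_V(t)$ commutes with the linear flow. Passing between the two takes low energy expansions of the Jost solutions, a variant of the Calder\'on-Vaillancourt theorem, and a microlocal decomposition of the nonlinearity. Wave packets then give the asymptotics.

\smallskip

Our proof of Theorem~\ref{thm:main} uses none of these tools. We show that the single norm
\begin{equation}\label{eq:X}
 \norm{f}_{X_t}:=\norm{f}_{L^2}+\norm{J_0(t)f}_{L^2}+t\,\norm{\jap{x}^{-1}f}_{L^2},\qquad t\ge1,
\end{equation}
does both jobs: it respects the cubic term, and the linear flow increases it by at most a constant factor. The starting point is the pseudoconformal law of Ginibre-Velo~\cite{GV}, which for $u=e^{it\calL}f$ reads
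\[
 \frac{d}{dt}\int |J_0(t)u|^2+4t^2V|u|^2\,dx=4t\int(2V+xV')|u|^2\,dx=16t\int\jap{x}^{-4}|u|^2\,dx.
\]
The right-hand side has the wrong sign. We observe that after replacing $x$ in $J_0(t)$ by $x+9x/\jap{x}$, the derivative is at most $Ct^{-2}\norm{f}_{L^2}^2$. For the asymptotics, we pass to the variable $v=x/t$ and remove the logarithmic phase. The norm \eqref{eq:X} then bounds the resulting profile in $H^1$ and its time derivative in $H^{-1}$. Interpolation gives convergence in $L^2\cap L^\infty$, and with it the decay.

\smallskip

Both steps have precedents. The shift of $x$ amounts to adding a Morawetz functional (cf.\ Lin-Strauss~\cite{LiS}), weighted by $t$, to the pseudoconformal energy. Blue-Sterbenz~\cite{BS} absorb the term $2V+xV'$ by a time-weighted Morawetz estimate for the wave equation on Schwarzschild space, and Soffer~\cite{So} studies conformal and Morawetz multipliers adapted to a Schr\"odinger operator. Cuccagna-Georgiev-Visciglia~\cite{CGV} use fractional versions of the pseudoconformal energy for Schwartz potentials and powers higher than cubic. Playing $H^1$ against $H^{-1}$ in pseudoconformal variables is the argument of Tsutsumi-Yajima~\cite{TY} for short-range nonlinearities. The form of the bootstrap and the phase correction come from \cite{HN,LS}, and the idea that faster local decay makes the potential an error term in the asymptotic equation is in \cite{St,KSW}. Our argument uses the repulsivity of $V$ pointwise. It does not address general positive potentials with inverse square tails, an extension mentioned in \cite{KSW}.

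\smallskip

Section~\ref{sec:lin} proves the linear estimate. Section~\ref{sec:JV} deduces from it that \eqref{eq:X} also controls $J_V(t)$. This is needed only for the bound on $J_V(t)u$ in Theorem~\ref{thm:main2}, and a reader interested in Theorem~\ref{thm:main} may skip it. Sections~\ref{sec:cubic} and~\ref{sec:asymp} contain the two halves of the bootstrap, which is closed in Section~\ref{sec:global}. Implicit constants are absolute unless stated otherwise.

\section{The linear evolution}\label{sec:lin}

For each $k\geq0$, the free flow is a strongly continuous group on the space of $f$ with $x^m\p_x^nf\in L^2$ for $m+n\le k$, and multiplication by $V$ is bounded on this space. Hence $e^{it\calL}$ is a strongly continuous group on each of these spaces, in particular on $\Sigma$, and it preserves the Schwartz class. Note also that $\norm{f}_{X_t}\les t\norm{f}_\Sigma$.

\begin{prop}\label{prop:lin}
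There is $C_0\ge1$ such that for all $f\in\Sigma$ and $1\le s\le t$,
\[
 \norm{e^{i(t-s)\calL}f}_{X_t}\le C_0\norm{f}_{X_s}.
\]
\end{prop}

\begin{proof}
By density we may take $f$ to be a Schwartz function. Let $u(t)=e^{i(t-s)\calL}f$, and set
\[
 a(x)=\frac{9x}{\jap{x}},\qquad b(x)=x+a(x),\qquad E(t)=\int|bu-2itu_x|^2+4t^2V|u|^2\,dx.
\]
Since $|a|\le 9$ and $\norm{u(t)}_{L^2}=\norm{f}_{L^2}$, we have $E(t)+\norm{f}_{L^2}^2\simeq\norm{u(t)}_{X_t}^2$. It is therefore enough to prove that
\begin{equation}\label{eq:goal}
 E'(t)\les t^{-2}\norm{f}_{L^2}^2.
\end{equation}

The equation $u_t=-iu_{xx}+iVu$ gives the usual identities for $\rho=|u|^2$ and $j=\Im(\bar uu_x)$,
\begin{equation}\label{eq:local}
 \rho_t=2j_x,\qquad j_t=\big(2|u_x|^2-\tfrac12\rho_{xx}\big)_x+V'\rho,
\end{equation}
and it conserves $H=\int|u_x|^2+V\rho\,dx$. Expanding the square,
\[
 E=\int b^2\rho\,dx+4t\int bj\,dx+4t^2H.
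\]
We differentiate, insert \eqref{eq:local}, integrate by parts, and use $b'=1+a'$:
\begin{align}
 E'&=-4\int bb'j\,dx+4\int bj\,dx+4t\int\big(-2b'|u_x|^2+\tfrac12b'''\rho+bV'\rho\big)\,dx+8tH\notag\\
 &=-\int a'\big(4bj+8t|u_x|^2\big)\,dx+2t\int\big(a'''+2aV'+2xV'+4V\big)\rho\,dx.\label{eq:Eprime}
\end{align}

In the first integral of \eqref{eq:Eprime}, $a'=9\jap{x}^{-3}>0$ and $|b|\le10\jap{x}$. Together with $4|bj|\le 8t|u_x|^2+b^2\rho/(2t)$, this gives
\[
 -a'\big(4bj+8t|u_x|^2\big)\le\frac{a'b^2}{2t}\,\rho\le\frac{450}{t\jap{x}}\,\rho.
\]
In the second, $a'''=9(12x^2-3)\jap{x}^{-7}$ and $V'=-4x\jap{x}^{-4}$. Thus
\[
 a'''+2aV'=-9\,\frac{8x^4-4x^2+3}{\jap{x}^7}\le-\frac{9}{\jap{x}^3},\qquad 2xV'+4V=\frac{8}{\jap{x}^4}\le\frac{8}{\jap{x}^3},
\]
where we used that $8x^4-4x^2+3-\jap{x}^4=7x^4-6x^2+2>0$. Altogether, with $y=t/\jap{x}$,
\[
 E'\le\int\Big(\frac{450}{t\jap{x}}-\frac{2t}{\jap{x}^3}\Big)\rho\,dx=t^{-2}\int(450y-2y^3)\,\rho\,dx.
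\]
As $450y-2y^3$ is bounded above for $y>0$, this proves \eqref{eq:goal}.
\end{proof}

\section{Comparison with the distorted Galilei field}\label{sec:JV}

To define $J_V(t)$ we recall the following textbook facts, which rely only on $V$ being even, nonnegative and integrable; see \cite[Chapter~5]{Ya}. For $\xi\neq0$ the Jost solution of $\calL f_+=\xi^2f_+$ satisfies
\begin{equation}\label{eq:Jost}
 f_+(x,\xi)=e^{ix\xi}+O\Big(\int_x^\infty V(y)\,dy\Big),\qquad x\ge0,
\end{equation}
locally uniformly in $\xi\ne0$. The transmission and reflection coefficients are continuous for $\xi>0$ and are defined by
\begin{equation}\label{eq:TR}
 T(\xi)f_+(x,\xi)=f_+(-x,-\xi)+R(\xi)f_+(-x,\xi).
\end{equation}
For $\xi>0$ put $e(x,\xi)=(2\pi)^{-\frac12}T(\xi)f_+(x,\xi)$ and $e(x,-\xi)=e(-x,\xi)$. Then $\tcalF f(\xi)=\int f(x)\overline{e(x,\xi)}\,dx$ is unitary on $L^2$, and $\tcalF\calL\tcalF^*=\xi^2$. With $\calF$ the unitary Fourier transform, the two fields are, as in \cite{KSW},
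\[
 J_V(t)=e^{it\calL}\tcalF^*\,i\p_\xi\,\tcalF e^{-it\calL},\qquad J_0(t)=e^{-it\p_x^2}\calF^*\,i\p_\xi\,\calF e^{it\p_x^2}.
\]

\begin{lem}\label{lem:JV}
For $f\in\Sigma$ and $t\ge1$ one has $\norm{J_V(t)f}_{L^2}\le C_0\norm{f}_{X_t}$.
\end{lem}

\begin{proof}
We use the classical fact that $\tcalF^*\calF$ is a wave operator:
\begin{equation}\label{eq:wave}
 \lim_{s\to+\infty}\norm{e^{is\calL}\tcalF^*h-e^{-is\p_x^2}\calF^*h}_{L^2}=0,\qquad h\in L^2.
\end{equation}
We include its proof to confirm the direction of time. By density and reflection, let $h\in C_c^\infty(0,\infty)$. On the support of $h$, \eqref{eq:Jost} and \eqref{eq:TR} give
\[
 \sqrt{2\pi}\,e(x,\xi)-e^{ix\xi}=c_\pm(\xi)e^{i|x|\xi}+r(x,\xi),\qquad \pm x>0,
\]
with $c_+=T-1$, $c_-=R$ and $|r|\les_h\jap{x}^{-1}$. The integral $\int e^{is\xi^2}rh\,d\xi$ tends to zero for each $x$ by the Riemann-Lebesgue lemma, and hence in $L^2_x$ by dominated convergence. For $k\in C_c^\infty(0,\infty)$, one integration by parts shows that $\int e^{i(s\xi^2+|x|\xi)}k\,d\xi$ is $O_k((s+|x|)^{-1})$, so it too tends to zero in $L^2_x$. By Plancherel and density the latter holds for $k=c_\pm h$, and \eqref{eq:wave} follows.

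Now let $h_s=\calF e^{is\p_x^2}e^{i(s-t)\calL}f$. By \eqref{eq:wave} and duality, $h_s$ converges weakly in $L^2$ to $\tcalF e^{-it\calL}f$ as $s\to+\infty$. For $s\ge t$, Proposition~\ref{prop:lin} gives
\[
 \norm{\p_\xi h_s}_{L^2}=\norm{J_0(s)e^{i(s-t)\calL}f}_{L^2}\le C_0\norm{f}_{X_t}.
\]
The weak limit therefore lies in $H^1$ and obeys the same bound, which is the claim.
\end{proof}

\section{Estimates on the cubic term}\label{sec:cubic}

We first record the local theory. The map $f\mapsto|f|^2f$ is locally Lipschitz on $\Sigma$, and $\norm{|f|^2f}_\Sigma\le3\norm{f}_{L^\infty}^2\norm{f}_\Sigma$. By the contraction principle, data in $\Sigma$ give a maximal solution of \eqref{eq:NLS} which is continuous in $\Sigma$. By Gr\"onwall's inequality, it can be continued as long as $\norm{u(t)}_{L^\infty}$ stays bounded. Gr\"onwall's inequality for the $L^2$ norm of a difference shows that it is unique among solutions continuous in $H^1$.

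\begin{prop}\label{prop:energy}
Let $u\in C([1,T];\Sigma)$ solve \eqref{eq:NLS}, and suppose that $\norm{u(t)}_{L^\infty}\le At^{-\frac12}$ on $[1,T]$. Then
\[
 \norm{u(t)}_{X_t}\le C_0\,t^{3C_0A^2}\norm{u(1)}_{X_1},\qquad 1\le t\le T.
\]
\end{prop}

\begin{proof}
The product rule $J_0(|u|^2u)=2|u|^2J_0u-u^2\overline{J_0u}$ implies that $\norm{|u|^2u}_{X_s}\le3\norm{u}_{L^\infty}^2\norm{u}_{X_s}$. Applying Proposition~\ref{prop:lin} to Duhamel's formula
\[
 u(t)=e^{i(t-1)\calL}u(1)-i\mu\int_1^te^{i(t-s)\calL}|u|^2u(s)\,ds,
\]
we obtain
\[
 \norm{u(t)}_{X_t}\le C_0\norm{u(1)}_{X_1}+3C_0A^2\int_1^t\norm{u(s)}_{X_s}\frac{ds}{s}.
\]
Gr\"onwall's inequality completes the proof.
\end{proof}

\section{Leading order asymptotics via interpolation}\label{sec:asymp}

For a solution $u\in C([1,T];\Sigma)$ of \eqref{eq:NLS}, define
\begin{equation}\label{eq:wg}
 w(v,t)=t^{\frac12}e^{i\frac{tv^2}{4}}u(tv,t),\qquad g=e^{i\theta}w,\qquad \theta=\mu|w|^2\log t.
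\end{equation}
Thus $|g|=|w|$ and $\norm{g(t)}_{L^\infty}=t^{\frac12}\norm{u(t)}_{L^\infty}$.

\begin{prop}\label{prop:profile}
There is an absolute constant $C_1$ with the following property. Suppose that $\norm{u(t)}_{X_t}\le\eta t^\delta$ on $[1,T]$, where $0<\eta^2\le\delta\le\frac1{400}$. Then for $1\le s\le t\le T$,
\begin{equation}\label{eq:Cauchy}
 \norm{g(t)-g(s)}_{L^2}\le C_1\eta\,s^{-\frac14+7\delta},\qquad \norm{g(t)-g(s)}_{L^\infty}\le C_1\eta\,s^{-\frac18+7\delta}.
\end{equation}
\end{prop}

\begin{proof}
We have $w_v=\frac i2t^{\frac12}e^{i\frac{tv^2}{4}}(J_0u)(tv,t)$, so $w\in C([1,T];H^1)$ and $\norm{w}_{H^1}\les\eta t^\delta$. In the new variables, \eqref{eq:NLS} becomes
\begin{equation}\label{eq:w}
 w_t=-i\mu t^{-1}|w|^2w+F,\qquad F=-it^{-2}w_{vv}+iV(tv)w.
\end{equation}
In particular $w\in C^1([1,T];H^{-1})$. By Cauchy-Schwarz and the last term of \eqref{eq:X},
\[
 \norm{V(tv)w}_{L^1_v}=t^{-\frac12}\norm{Vu}_{L^1_x}\les t^{-\frac12}\norm{\jap{x}^{-1}u}_{L^2}\le\eta\,t^{-\frac32+\delta}.
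\]
Since $L^1\subset H^{-1}$, it follows that $\norm{F}_{H^{-1}}\les\eta\,t^{-\frac32+\delta}$.

By the Leibniz rule, the embedding $H^1\subset L^\infty$ and duality, we have
\begin{equation}\label{eq:mult}
 \norm{mh}_{H^{\pm1}}\les\big(\norm{m}_{L^\infty}+\norm{m'}_{L^2}\big)\norm{h}_{H^{\pm1}}.
\end{equation}
The cubic term of \eqref{eq:w} contributes nothing to $\Re(\bar ww_t)$, and in $g_t$ it cancels against the derivative of $\log t$. Hence
\begin{equation}\label{eq:g}
 g_t=e^{i\theta}\big(F+2i\mu\log t\;\Re(\bar wF)\,w\big).
\end{equation}
(To justify the chain rule, mollify $w$ in $v$. The mollifications lie in $C^1([1,T];H^1)$ and converge to $w$ in $C([1,T];H^1)\cap C^1([1,T];H^{-1})$, so one can pass to the limit by \eqref{eq:mult}.)

By \eqref{eq:mult}, multiplication by $w$ or $\bar w$ has norm $\les\norm{w}_{H^1}$ on $H^{\pm1}$, and multiplication by $e^{i\theta}$ has norm $\les1+\norm{w}_{H^1}^2\log t$. Since $\eta^2\log t\le\delta\log t\le t^\delta$, the last quantity is $\les t^{3\delta}$. We conclude from \eqref{eq:wg} and \eqref{eq:g} that
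\[
 \norm{g(t)}_{H^1}\les\eta\,t^{7\delta},\qquad \norm{g_t(t)}_{H^{-1}}\les\eta\,t^{-\frac32+7\delta}.
\]

If $s\le t\le2s$, the difference $h=g(t)-g(s)$ therefore satisfies $\norm{h}_{H^1}\les\eta s^{7\delta}$ and $\norm{h}_{H^{-1}}\les\eta s^{-\frac12+7\delta}$. The inequalities
\[
 \norm{h}_{L^2}^2\le\norm{h}_{H^1}\norm{h}_{H^{-1}},\qquad \norm{h}_{L^\infty}^2\le\norm{h}_{L^2}\norm{h}_{H^1}
\]
give \eqref{eq:Cauchy} in this case. The general case follows by summing over the intervals $[2^ns,2^{n+1}s]\cap[s,t]$. The constant is absolute because $7\delta<\frac1{16}$.
\end{proof}

\section{Global existence and modified scattering}\label{sec:global}

It remains to combine Propositions~\ref{prop:energy} and~\ref{prop:profile}. The next statement implies Theorem~\ref{thm:main}.

\begin{thm}\label{thm:main2}
There are $\eps_0,C>0$ such that for every $u_*\in\Sigma$ with $\norm{u_*}_\Sigma\le\eps\le\eps_0$ the following is true. Equation \eqref{eq:NLS}, with either of the conditions $u(0)=u_*$ or $u(1)=e^{i\calL}u_*$, has a unique solution $u\in C(\R;H^1)$. It belongs to $C(\R;\Sigma)$ and satisfies $\norm{u(t)}_{L^\infty}\les\eps\jap{t}^{-\frac12}$ for all $t$, as well as
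\begin{equation}\label{eq:growth}
 \norm{u(t)}_{X_t}+\norm{J_V(t)u(t)}_{L^2}\les\eps\,t^{C\eps^2},\qquad t\ge1.
\end{equation}
There is a unique $u_\infty\in L^2(\R)\cap L^\infty(\R)$ for which the remainder in \eqref{eq:modscat} tends to zero in $L^2$, and for $t\ge1$
\begin{equation}\label{eq:rates}
 \norm{R[u](t)}_{L^\infty}\les\eps\,t^{-\frac58+C\eps^2},\qquad \norm{R[u](t)}_{L^2}\les\eps\,t^{-\frac14+C\eps^2}.
\end{equation}
Here $C\eps_0^2\le\frac1{50}$, so that the exponents are strictly less than $-\frac35$ and $-\frac15$, respectively.
\end{thm}

\begin{proof}
For small $\eps_0$ and either initial condition, the local theory gives a solution on $[-1,1]$ with $\norm{u(t)}_\Sigma\les\eps$. As $\overline{u(x,-t)}$ also solves \eqref{eq:NLS}, we need only consider $t\ge1$. Fix an absolute constant $C_2$ such that, with $\eta=C_2\eps$,
\[
 C_0\norm{u(1)}_{X_1}\le\eta,\qquad \norm{u(1)}_{L^\infty}\le\eta.
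\]
Put $A=2(1+C_1)\eta$ and $\delta=3C_0A^2$. Then $\delta\ge\eta^2$, and $8\delta=C\eps^2$ for an absolute constant $C$. We choose $\eps_0$ so small that $\delta\le\frac1{400}$.

Suppose that $t^{\frac12}\norm{u(t)}_{L^\infty}\le A$ on an interval $[1,T]$. Proposition~\ref{prop:energy} gives $\norm{u(t)}_{X_t}\le\eta t^\delta$ there, and Proposition~\ref{prop:profile} with $s=1$ then gives
\[
 t^{\frac12}\norm{u(t)}_{L^\infty}=\norm{g(t)}_{L^\infty}\le\norm{g(1)}_{L^\infty}+C_1\eta\le\tfrac12A.
\]
By continuity these bounds hold for as long as the solution exists, and so it is global. This proves the decay estimate and, with Lemma~\ref{lem:JV}, also \eqref{eq:growth}.

The bounds \eqref{eq:Cauchy} now hold for all $1\le s\le t$. Hence $g(t)$ converges in $L^2\cap L^\infty$ to a function $u_\infty$ with $\norm{u_\infty}_{L^\infty}\le A$, and
\begin{equation}\label{eq:limit}
 \norm{g(t)-u_\infty}_{L^2}\le C_1\eta\,t^{-\frac14+7\delta},\qquad \norm{g(t)-u_\infty}_{L^\infty}\le C_1\eta\,t^{-\frac18+7\delta}.
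\end{equation}
Let $G_t(z)=ze^{-i\mu|z|^2\log t}$. Since $|g|=|w|$ we have $w=G_t(g)$, and therefore
\[
 R[u](x,t)=t^{-\frac12}e^{-i\frac{x^2}{4t}}\big(G_t(g(\cdot,t))-G_t(u_\infty)\big)\Big(\frac xt\Big).
\]
On the disc $|z|\le A$, the map $G_t$ is Lipschitz with constant $1+2A^2\log t\le t^\delta$. Thus \eqref{eq:limit} implies \eqref{eq:rates}.

Finally, if $u_\infty^\sharp$ is a second profile whose remainder tends to zero in $L^2$, then $G_t(u_\infty)-G_t(u^\sharp_\infty)\to0$ in $L^2$. Taking moduli shows that $|u_\infty|=|u_\infty^\sharp|$. The two phase factors then coincide, and so $u_\infty=u^\sharp_\infty$.
\end{proof}

\end{document}
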